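\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\catT}{\mathsf T}
\newcommand{\catX}{\mathsf X}
\newcommand{\catK}{\mathsf K}
\newcommand{\Kb}{\mathsf K^{\mathsf b}}
\newcommand{\Cb}{\mathsf C^{\mathsf b}}
\newcommand{\Se}{\mathbb S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Imm}{\mathsf{Im}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\Modcat}{\mathsf{Mod}}
\DeclareMathOperator{\modcat}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\colim}{\mathsf{colim}}
\DeclareMathOperator{\holim}{\mathsf{holim}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\shift}{\mathsf{shift}}

\numberwithin{equation}{section}
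\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm compact}; Theorem~\ref{thm exact}}
\newtheorem*{introB}{Theorem~\ref{thm homotopy}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Partial Serre duality via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80; 16E35; 16G70.}
\keywords{Partial Serre functor, trace, compact object, $0$-cocompact object, homotopy category.}

\begin{abstract}
Oppermann, Psaroudakis and Stai proved that the objects of a triangulated category which have a Serre dual are compact, that their duals are $0$-cocompact, and that taking duals is a triangle functor on a triangulated subcategory. We give a short proof of this theorem in full generality.

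A single lemma on traces yields both closure under cones and exactness, with no use of finitely presented functors or idempotent completions. A factorization criterion yields $0$-cocompactness, for Serre duals and for non-degenerate composition at once. We also obtain the explicit partial Serre functor on the homotopy category of modules from one exact sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Large triangulated categories are usually approached through their compact objects, which give access to Brown representability and to localization theory \cite{Neeman}. The formally dual objects are too scarce to play a similar role. As a substitute, Oppermann--Psaroudakis--Stai introduced $0$-cocompact objects in \cite{OPS19}, and showed in \cite{OPS} that a general form of Serre duality produces them.

The purpose of this note is to simplify the proof of that theory's main theorem. The statements are due to \cite{OPS}, but no result of that paper is used. Throughout, $k$ is a commutative ring, $I$ is an injective cogenerator of $\Modcat k$, and $(-)^\ast=\Hom_k(-,I)$. The triangulated category $\catT$ is $k$-linear and otherwise arbitrary. Assertions involving products or coproducts refer to those which exist in $\catT$.

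\subsection*{I. The main theorem}

Following \cite{OPS}, we call a functor $\Se\colon\catX\to\catT$ on a full subcategory a \emph{partial Serre functor} if it comes with isomorphisms $\catT(T,\Se X)\cong\catT(X,T)^\ast$, natural in both variables. The result to be proved is \cite[Theorems~3.5 and~3.3]{OPS}.

\begin{introA}
Let $\catX$ be the full subcategory of those $X\in\catT$ for which $\catT(X,-)^\ast$ is representable.
\begin{enumerate}
\item If $\catT(X,-)^\ast\cong\catT(-,Y)$, then $X$ is compact and $Y$ is $0$-cocompact.
\item The subcategory $\catX$ is triangulated and admits a partial Serre functor $\Se\colon\catX\to\catT$. This functor is a triangle functor.
\end{enumerate}
\end{introA}

Most of the original proof is spent on (2), which takes three stages in \cite[Appendix~B]{OPS}. Closure under cones is first proved for idempotent complete $\catT$, using the abelian category of finitely presented functors and Freyd's description of its injectives \cite{Freyd}. Exactness is then obtained by dualizing the axiom (TR3). Finally, the completeness assumption is removed using the theorem of Balmer--Schlichting \cite{BS}.

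For $\Hom$-finite categories, exactness of Serre functors goes back to Bondal--Kapranov \cite{BK}. The shortest proof we know is the trace argument of Huybrechts \cite[Proposition~1.46]{Huybrechts} and Van den Bergh \cite[Theorem~A.4.4]{VdB}, recently adapted to extriangulated categories in \cite{HP}. Closest to (2) is the work of Chen \cite[Propositions~2.5 and~2.7]{Chen}, who treats $\Hom$-finite Krull--Schmidt categories. He too proves closure under cones by way of Freyd's theorem, and applies the trace argument afterwards.

Our point is that \emph{the trace argument can be run before the cone is known to have a dual, and then it constructs that dual}. The computation in Lemma~\ref{lem cone} is the one of Huybrechts and Van den Bergh. Used in this way, it replaces all three stages above. It needs only (TR3), the injectivity of $I$ and the Five Lemma.

For (1) the saving is more modest. The original proof is already short, and the Mittag-Leffler theorem on which it rests is a special case of the statement (Remark~\ref{rem ML}). We keep the argument for compactness and the reduction to a statement on towers. The double duals are replaced by a factorization criterion, Lemma~\ref{lem factor}, which isolates a step from the proof of \cite[Theorem~8.7]{OPS}. One argument then covers (1) together with the two results on non-degenerate composition, \cite[Proposition~8.5 and Theorem~8.7]{OPS}, which were proved separately.

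\subsection*{II. Complexes of modules}

Let $R$ be a $k$-algebra, let $\modcat R$ denote the finitely presented modules, and put $\nu=\Hom_R(-,R)^\ast$. The basic example of the theory is \cite[Theorem~4.9 and Proposition~4.11]{OPS}.

\begin{introB}
There is a partial Serre functor $\Se\colon\Kb(\modcat R)\to\catK(\Modcat R)$. If $Q\xto{q}P\to M\to0$ is exact with $P,Q\in\Cb(\proj R)$, then
\[\Se M\cong\Tot(\Ker\nu q\to\nu Q\to\nu P).\]
For contractible $P$ and $Q$ this is $(\Ker\nu q)[2]$.
\end{introB}

In \cite{OPS} the second formula is derived from a defect formula for complexes, and the first from the second by changing the presentation twice. We read both off the four-term exact sequence which underlies the classical Auslander--Reiten formula. For Artin algebras, Serre duality in $\Kb(\modcat R)$ was studied earlier in \cite{BJ,ZH,AAHV}, and the three-term complex attached to a module occurs in \cite{AAHV}. A related computation with $\Hom$-complexes is due to Krause--Le \cite{KL}.

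We do not revisit the further results of \cite{OPS}, such as those on complexes of injectives or projectives and on almost split triangles.

\section{Non-degeneracy and 0-cocompactness}

An object $X$ is \emph{compact} if $\catT(X,-)$ preserves coproducts. The homotopy limit of a tower $\mathbb T\colon\cdots\to T_1\to T_0$ is defined by the triangle
\begin{equation}\label{eq holim}
\holim\mathbb T\to\prod T_i\xto{1-\shift}\prod T_i\to(\holim\mathbb T)[1].
\end{equation}
A tower of abelian groups $(B_i)$ is \emph{Mittag-Leffler} (ML) if, for each $i$, the image of $B_j\to B_i$ is independent of $j\gg0$. A direct sequence $(A_i)$ is \emph{dual ML} if, for each $i$, the kernel of $A_i\to A_j$ is independent of $j\gg0$.

\begin{definition}[\cite{OPS19,OPS}]\label{def cocompact}
An object $Y$ is \emph{$0$-cocompact} if $\catT(\holim\mathbb T,Y)=0$ whenever $\colim\catT(\mathbb T,Y)=0$ and $\catT(\mathbb T,Y[1])$ is dual ML.

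\emph{Composition from $X$ to $Y$ is non-degenerate} if for every $T$ the pairing
\[\catT(T,Y)\times\catT(X,T)\to\catT(X,Y),\qquad(b,a)\mapsto ba\]
has trivial kernel on both sides.
\end{definition}

We use one classical fact \cite[Chapter~0, \S13.2]{EGA}, and recall its proof.

\begin{observation}\label{obs ML}
If a tower $(B_i)$ with maps $\beta_i\colon B_{i+1}\to B_i$ is ML, then $1-\shift$ is surjective on $\prod B_i$.

Indeed, given $(c_i)$ we seek elements with $x_i=\sigma_i(x_{i+1})$, where $\sigma_i(x)=c_i+\beta_i(x)$. For fixed $i$, the sets $\sigma_i\cdots\sigma_{j-1}(B_j)$ decrease with $j$, and are cosets of the subgroups $\Imm(B_j\to B_i)$. So they stabilize at a non-empty set $E_i$, and $\sigma_i(E_{i+1})=E_i$. Choose $x_0\in E_0$ and lift it successively.
\end{observation}

\begin{theorem}\label{thm nondeg}
If composition from $X$ to $Y$ is non-degenerate, then $Y$ is $0$-cocompact.
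\end{theorem}

The two Mittag-Leffler conditions are linked by the following criterion.

\begin{lemma}\label{lem factor}
Suppose composition from $X$ to $Y$ is non-degenerate. For every $f\colon S\to T$ we have
\[\Imm\catT(X,f)=\{a\colon X\to T\mid ba=0\text{ for all }b\in\Ker\catT(f,Y)\}.\]
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. Form a triangle $S\xto{f}T\xto{c}C\to S[1]$. If $a$ does not factor through $f$, then $ca\neq0$, so $dca\neq0$ for some $d\colon C\to Y$. Now $b=dc$ satisfies $bf=0$ and $ba\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm nondeg}]
Let $\mathbb T$ be as in Definition~\ref{def cocompact}, with transition maps $f_{ij}\colon T_j\to T_i$. By non-degeneracy it is enough to show $\catT(X,\holim\mathbb T)=0$. By \eqref{eq holim}, this holds once $1-\shift$ is injective on $\prod\catT(X,T_i)$ and surjective on $\prod\catT(X,T_i[-1])$.

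An element $(a_i)$ of the kernel satisfies $a_i=f_{ij}a_j$ for all $j\geq i$. Since $\colim\catT(\mathbb T,Y)=0$, each $b\colon T_i\to Y$ satisfies $bf_{ij}=0$ for some $j$, and hence $ba_i=0$. Thus $a_i=0$.

By the dual ML condition, $\Ker\catT(f_{ij}[-1],Y)$ is independent of $j\gg0$. By Lemma~\ref{lem factor}, so is $\Imm\catT(X,f_{ij}[-1])$. Surjectivity follows from Observation~\ref{obs ML}.
\end{proof}

\begin{remark}
The hypothesis is self-dual, so $X$ is \emph{$0$-compact}, by which we mean $0$-cocompact in $\catT^{\mathsf{op}}$. The dual ML condition then concerns $\catT(X[-1],\mathbb T)$. The definition in \cite{OPS} is printed with $X[1]$, but the formal dual is what the proof by duality given there establishes.
\end{remark}

\section{Traces and partial Serre functors}

We encode a duality isomorphism by the linear form to which it sends the identity.

\begin{definition}
A \emph{pair} $\bX=(X,X',t_{\bX})$ consists of two objects of $\catT$ and a linear form $t_{\bX}\colon\catT(X,X')\to I$, its \emph{trace}. The pair is \emph{perfect} if the natural transformation
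\[\theta_{\bX}\colon\catT(-,X')\to\catT(X,-)^\ast,\qquad\theta_{\bX}(b)(a)=t_{\bX}(ba)\]
is invertible.
\end{definition}

By the Yoneda Lemma, every natural transformation $\catT(-,X')\to\catT(X,-)^\ast$ comes from a unique trace. So $X'$ represents $\catT(X,-)^\ast$ precisely when there is a perfect pair $(X,X',t)$.

\begin{theorem}\label{thm compact}
If $\catT(X,-)^\ast\cong\catT(-,Y)$, then $X$ is compact, composition from $X$ to $Y$ is non-degenerate, and $Y$ is $0$-cocompact.
\end{theorem}

\begin{proof}
The dual of the canonical map $\coprod\catT(X,T_i)\to\catT(X,\coprod T_i)$ identifies with the bijection $\catT(\coprod T_i,Y)\to\prod\catT(T_i,Y)$. As $I$ is an injective cogenerator, the canonical map is bijective too.

Let $t$ be the trace of the given isomorphism. If $b\colon T\to Y$ is non-zero, then so is the form $t(b\circ-)$, whence $ba\neq0$ for some $a$. If $a\colon X\to T$ is non-zero, then some form on $\catT(X,T)$ does not vanish on $a$. This form is $t(b\circ-)$ for some $b$, whence $ba\neq0$. Now apply Theorem~\ref{thm nondeg}.
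\end{proof}

\begin{remark}\label{rem ML}
Theorem~\ref{thm compact} contains Observation~\ref{obs ML}. In the derived category of abelian groups take $X=\mathbb Z$ and $Y=I=\mathbb Q/\mathbb Z$. If $(B_i)$ is ML, then the tower $T_i=B_i[1]$ satisfies the hypotheses of Definition~\ref{def cocompact}, and $\catT(\holim\mathbb T,Y)$ is dual to the cokernel of $1-\shift$ on $\prod B_i$.
\end{remark}

\subsection*{Cones and exactness}

We turn to the second half of the main theorem.

\begin{theorem}\label{thm exact}
The full subcategory $\catX$ of objects $X$ with $\catT(X,-)^\ast$ representable is triangulated. It admits a partial Serre functor $\Se\colon\catX\to\catT$, and every such functor is a triangle functor.
\end{theorem}

A \emph{morphism of pairs} $(f,f')\colon\bX\to\bY$ consists of $f\colon X\to Y$ and $f'\colon X'\to Y'$ such that
\begin{equation}\label{eq morphism}
t_{\bY}(f's)=t_{\bX}(sf)\qquad\text{for all }s\colon Y\to X'.
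\end{equation}
Equivalently, the following square commutes.
\begin{equation}\label{eq square}
\begin{tikzcd}[column sep=huge]
\catT(-,X')\ar[r,"{\catT(-,f')}"]\ar[d,"\theta_{\bX}"']&\catT(-,Y')\ar[d,"\theta_{\bY}"]\\
\catT(X,-)^\ast\ar[r,"{\catT(f,-)^\ast}"]&\catT(Y,-)^\ast
\end{tikzcd}
\end{equation}
Indeed, the two paths send $b\colon T\to X'$ to the forms $a\mapsto t_{\bY}(f'ba)$ and $a\mapsto t_{\bX}(baf)$. In particular, pairs form a category under componentwise composition.

The \emph{shift} of $\bX$ is the pair $\bX[1]=(X[1],X'[1],t_{\bX[1]})$ with
\begin{equation}\label{eq shift}
t_{\bX[1]}(u[1])=-t_{\bX}(u).
\end{equation}
This defines an automorphism of the category of pairs. Since $[1]$ identifies $\theta_{\bX[1]}$ with $-\theta_{\bX}$, the pair $\bX[1]$ is perfect if and only if $\bX$ is.

\begin{observation}\label{obs lift}
If $\bY$ is perfect, then by \eqref{eq square} and the Yoneda Lemma each $f\colon X\to Y$ lifts to a unique morphism $(f,f')\colon\bX\to\bY$, and $f'$ depends linearly on $f$. Uniqueness shows that lifting between perfect pairs respects identities and composition, hence also isomorphisms.

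Thus a partial Serre functor on a full subcategory amounts to a choice of a perfect pair $(X,\Se X,t)$ for each of its objects $X$. The morphism $\Se f$ is the second component of the lift of $f$, and \eqref{eq square} expresses naturality in $X$.
\end{observation}

The theorem rests on the next lemma. Note that nothing is assumed about $Z$.

\begin{lemma}\label{lem cone}
Let $(f,f')\colon\bX\to\bY$ be a morphism of perfect pairs, and take any triangles
\[X\xto{f}Y\xto{g}Z\xto{h}X[1]\qquad\text{and}\qquad X'\xto{f'}Y'\xto{g'}Z'\xto{h'}X'[1].\]
Then there is a perfect pair $\bZ=(Z,Z',t_{\bZ})$ such that $(g,g')\colon\bY\to\bZ$ and $(h,h')\colon\bZ\to\bX[1]$ are morphisms of pairs.
\end{lemma}

\begin{proof}
Condition \eqref{eq morphism} for $(g,g')$ and for $(h,h')$ amounts to
\begin{equation}\label{eq trace}
t_{\bZ}(g'a-bh)=t_{\bY}(ag)-t_{\bX[1]}(h'b)
\end{equation}
for all $a\colon Z\to Y'$ and $b\colon X[1]\to Z'$. We check that the right hand side vanishes when $g'a=bh$. In that case (TR3) provides $s$ making the diagram
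\[\begin{tikzcd}[column sep=large]
Y\ar[r,"g"]\ar[d,dashed,"s"]&Z\ar[r,"h"]\ar[d,"a"]&X[1]\ar[r,"{-f[1]}"]\ar[d,"b"]&Y[1]\ar[d,dashed,"{s[1]}"]\\
X'\ar[r,"f'"]&Y'\ar[r,"g'"]&Z'\ar[r,"h'"]&X'[1]
\end{tikzcd}\]
commute, and by \eqref{eq morphism} and \eqref{eq shift} we get
\[t_{\bY}(ag)=t_{\bY}(f's)=t_{\bX}(sf)=t_{\bX[1]}\bigl(-(sf)[1]\bigr)=t_{\bX[1]}(h'b).\]
So \eqref{eq trace} defines a linear form on the submodule of $\catT(Z,Z')$ consisting of all $g'a-bh$. Since $I$ is injective, it extends to a trace $t_{\bZ}$.

The morphisms $\bX\to\bY\to\bZ\to\bX[1]\to\bY[1]$ now give, by \eqref{eq square}, a commutative diagram
\[\begin{tikzcd}[column sep=small]
\catT(-,X')\ar[r]\ar[d,"\cong"]&\catT(-,Y')\ar[r]\ar[d,"\cong"]&\catT(-,Z')\ar[r]\ar[d,"\theta_{\bZ}"]&\catT(-,X'[1])\ar[r]\ar[d,"\cong"]&\catT(-,Y'[1])\ar[d,"\cong"]\\
\catT(X,-)^\ast\ar[r]&\catT(Y,-)^\ast\ar[r]&\catT(Z,-)^\ast\ar[r]&\catT(X[1],-)^\ast\ar[r]&\catT(Y[1],-)^\ast
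\end{tikzcd}\]
with exact rows. By the Five Lemma, $\bZ$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm exact}]
Choose a perfect pair $\bX=(X,\Se X,t_{\bX})$ for each $X\in\catX$. By Observation~\ref{obs lift} this defines a partial Serre functor, and each one arises in this way.

The subcategory $\catX$ contains $0$ and is closed under isomorphisms and under $[\pm1]$. Lift $\id_{X[1]}$ to a morphism from the chosen pair of $X[1]$ to $\bX[1]$. Its second component is an isomorphism $\zeta_X\colon\Se(X[1])\to(\Se X)[1]$. It is natural, since $\zeta_Y\circ\Se(f[1])$ and $(\Se f)[1]\circ\zeta_X$ both lift $f[1]$.

Let $X\xto{f}Y\xto{g}Z\xto{h}X[1]$ be a triangle with $X,Y\in\catX$, and complete $\Se f$ to a triangle
\begin{equation}\label{eq triangle}
\Se X\xto{\Se f}\Se Y\xto{g'}Z'\xto{h'}(\Se X)[1].
\end{equation}
Lemma~\ref{lem cone} gives a perfect pair $(Z,Z',t)$. Hence $Z\in\catX$, and $\catX$ is triangulated.

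Lifting $\id_Z$ from this pair to the chosen one gives an isomorphism $c\colon Z'\to\Se Z$. Uniqueness of the lifts of $g$ and of $h$ shows that $cg'=\Se g$ and $\zeta_X\circ\Se h\circ c=h'$. So
\[\Se X\xto{\Se f}\Se Y\xto{\Se g}\Se Z\xto{\zeta_X\circ\Se h}(\Se X)[1]\]
is isomorphic to the triangle \eqref{eq triangle}, and $(\Se,\zeta)$ is a triangle functor.
\end{proof}

\section{The homotopy category of modules}

Let $R$ be a $k$-algebra; any ring will do if $k=\mathbb Z$. We write $\catK=\catK(\Modcat R)$, and denote the total $\Hom$-complex by $\Hom_R(-,-)$. For $P\in\Cb(\proj R)$ and any complex $N$, evaluation and adjunction give natural isomorphisms of complexes
\begin{equation}\label{eq nakayama}
\Hom_R(P,N)^\ast\cong\bigl(N\otimes_R\Hom_R(P,R)\bigr)^\ast\cong\Hom_R(N,\nu P),
\end{equation}
with the usual Koszul signs.

Every bounded complex of finitely generated modules is a quotient of a finite sum of shifts of the complex $R\xto{\id}R$. Given $M\in\Cb(\modcat R)$, apply this first to $M$ and then to the kernel, whose terms are finitely generated. The result is an exact sequence
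\begin{equation}\label{eq presentation}
Q\xto{q}P\to M\to0\qquad\text{with }P,Q\in\Cb(\proj R),
\end{equation}
in which $P$ and $Q$ are even contractible.

\begin{theorem}\label{thm homotopy}
There is a partial Serre functor $\Se\colon\Kb(\modcat R)\to\catK$. For every exact sequence \eqref{eq presentation} we have
\[\Se M\cong\Tot(\Ker\nu q\to\nu Q\to\nu P),\]
with $\nu P$ in column $0$. If $P$ and $Q$ are contractible, then $\Se M\cong(\Ker\nu q)[2]$.
\end{theorem}

\begin{proof}
Call the total complex $S$, and let $N$ be any complex. Apply $\Hom_R(-,N)^\ast$ to \eqref{eq presentation}. Using \eqref{eq nakayama} and the left exactness of $\Hom_R(N,-)$, we obtain an exact sequence of complexes
\[0\to\Hom_R(N,\Ker\nu q)\to\Hom_R(N,\nu Q)\to\Hom_R(N,\nu P)\to\Hom_R(M,N)^\ast\to0.\]
The first three terms totalize to $\Hom_R(N,S)$, which therefore maps quasi-isomorphically to the fourth. In degree zero cohomology this reads
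\[\catK(N,S)\cong\catK(M,N)^\ast,\]
naturally in $N$. Observation~\ref{obs lift} supplies the functor $\Se$.

The subcomplex $\Tot(\nu Q\to\nu P)$ of $S$ is degreewise a direct summand, with quotient $(\Ker\nu q)[2]$. It is contractible if $P$ and $Q$ are, which proves the last claim.
\end{proof}

\end{document}
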